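\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bM}{\mathbb M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\equald}{\stackrel{\mathrm d}{=}}

\begin{document}

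\title[Breadth-first constructions]{On breadth-first constructions of stable graphs and inhomogeneous continuum random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miermont and Sen constructed the scaling limit of uniform connected graphs with fixed surplus by gluing points of equal height in a biased Brownian tree. We show that the same rule constructs (i) the $\alpha$-stable graphs for all $\alpha\in(1,2)$, which they left as an open problem, and (ii) all inhomogeneous continuum random graphs, compact or not. Both results follow from one theorem, proved directly in the continuum under a necessary and sufficient moment condition. We also compute the two-point function and the law of the radius in the Brownian case, and prove the conjecture of Miermont and Sen on the local time fields of conditioned Galton--Watson trees.
\end{abstract}
\maketitle

\section{Introduction and definitions}\label{sec:intro}

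The scaling limits of critical random graphs are $\bR$-trees in which finitely many pairs of points have been identified. Cut such a space at the points joined to the root by more than one geodesic. The result is a tree that retains all distances from the root, called the \emph{breadth-first spanning tree}.

Answering a question from \cite{ABG12}, Miermont and Sen \cite[Theorem 3.1]{MS} found the law of this tree for the scaling limit $\cH_{(s)}$ of uniform connected graphs with surplus $s$. It is the Brownian continuum random tree, biased by the $s$-th power of the integral of its squared height profile. One recovers $\cH_{(s)}$ by gluing $s$ pairs of points, each pair being chosen at a common height. Their proof uses random maps and the local times of simple random walk, and is confined to the Brownian case.

We prove that the same description holds for the following spaces:
\begin{enumerate}[\upshape(i)]
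\item the stable graphs of \cite{CKG,GHS}, which are the limits of critical random graphs with i.i.d.\ power-law degrees;
\item the inhomogeneous continuum random graphs of \cite{BHS,BR2}, for every value of the parameter. These are limits of multiplicative graphs and of uniform connected graphs with given degrees. They include $\cH_{(s)}$, and need not be compact.
\end{enumerate}
Case (i) is posed as an open problem in \cite[Section 6]{MS}. The closest earlier result is due to Clancy \cite{Cl}, who identified the distance profile of the stable graph as the Lamperti transform of a tilted stable excursion. That result gives the laws of the radius and of the distance to a typical point, but not the spanning tree or the gluing.

We also address the other three questions in \cite[Section 6]{MS}. Our proof of their theorem uses no discrete approximation. We give formulas for the two-point function and the radius of $\cH_{(s)}$. Finally, we prove \cite[Conjecture 6.1]{MS}, which extends the convergence of height profiles \cite{DG,Ke} to the two-parameter local time field.

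We now define the class of trees to which the main theorem applies. A \emph{continuum tree} is a complete separable $\bR$-tree $(T,d)$ with a root leaf $\rho$ and a non-atomic probability measure $\mu$ that has full support and is carried by the leaves. Each branch point has a label in $\{0,1,2,\ldots\}$ and a cyclic order on its branches. We write $h(x)=d(\rho,x)$.

A \emph{$(k,s)$-scheme} is a finite connected multigraph with surplus $s$, taken up to isomorphism, with the following structure. It has $k+1$ leaves, numbered $0,\ldots,k$, and leaf $0$ is the root. The other vertices, called \emph{nodes}, have degree at least three. Each node has a label and a cyclic order on its half-edges. A scheme has no nontrivial automorphism, since an automorphism that fixes one half-edge and respects the cyclic orders fixes all half-edges.

A \emph{metric scheme} $G$ also has positive edge lengths $(l_e)$, whose sum is denoted by $|G|$. The multiset of the pairs (label, degree) of its nodes is denoted by $\type(G)$. We write $dG$ for counting measure on schemes times Lebesgue measure on the lengths.

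The root of a continuum tree $T$ and $n$ other distinct leaves $z_1,\ldots,z_n$ span a metric $(n,0)$-scheme $T[z]$. Given distinct leaves $x_1,y_1,\ldots,x_s,y_s,z_1,\ldots,z_k$, we may take the subtree that they span with $\rho$, and fuse the pendant edges of $x_j$ and $y_j$ into one edge for each $j$. This gives a metric $(k,s)$-scheme $T[x,y;z]$. When the $z_i$ are i.i.d.\ with law $\mu$, we call it the \emph{$k$-th marginal} of the quotient space $T/\{x_j\sim y_j,\ j\le s\}$.

\begin{defn}
A random continuum tree $\cT$ is a \emph{Gibbs tree} if there is a function $f$ such that, for every $n\ge2$ and $z_1,\ldots,z_n$ i.i.d.\ with law $\mu$, the law of $\cT[z]$ is $f(\type(G),|G|)\,dG$. For $s\geq1$ and $k\geq0$, we then define on metric $(k,s)$-schemes
\begin{equation}\label{eq:M}
\bM_{k,s}(dG)=f(\type(G),|G|)\,dG,\qquad\text{and set}\quad K_s=\bM_{0,s}(1).
\end{equation}
\end{defn}

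\medskip
\noindent{\bf Comments on the method:}
Cutting an edge changes neither the type nor the total length of a scheme. Hence, to find the law produced by a gluing rule, it suffices to count the ways in which a given graph can arise and to compute a Jacobian. Descriptions of these spaces through their marginals go back to \cite{A93,AP,ABG10,GHS}, and rearrangements of edge lengths were used in \cite{AACFG} to study Voronoi cells. The use of cyclic orders to make explorations canonical is taken from \cite{MS}.

\medskip
\noindent{\bf Organization of this paper:}
Section \ref{sec:constr} describes the spaces, Section \ref{sec:results} states the results, and Section \ref{sec:notation} fixes some conventions. All proofs are in Section \ref{sec:proofs}. Section \ref{sec:disc} lists what remains open.

\section{Constructions of the spaces}\label{sec:constr}

Throughout, $s\ge1$ is an integer.

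\subsection{The breadth-first construction}
Let $T$ be a continuum tree, and let $\nu$ be the image of $\mu$ under $h$. If $\nu$ has no square integrable density, put $W=\infty$. Otherwise call the density $(Z_a)$ and disintegrate $\mu=\int_0^\infty\ell^a\,da$, where $\ell^a$ is carried by $\{h=a\}$ and has mass $Z_a$. The $\ell^a$ are the \emph{local time measures}. Put
\[
\Lambda=\int_0^\infty\ell^a\otimes\ell^a\,da,\qquad W=\Lambda(T^2)=\int_0^\infty Z_a^2\,da .
\]

\begin{constr}[The space $\cG^{\BF}_{(s)}$]\label{con:BF}
Let $\cT$ be a random continuum tree with $\E[W^s]<\infty$.
\begin{enumerate}[\upshape(a)]
\item Sample $\cT^{\BF}_{(s)}$ from the law of $\cT$ biased by $W^s$.
\item Given this tree, sample $s$ independent heights $a_j$ with density $Z_a^2/W$.
\item For each $j$, sample $x_j$ and $y_j$ independently from $\ell^{a_j}/Z_{a_j}$.
\item Identify $x_j$ with $y_j$ for each $j$. Give the quotient metric space the inherited root and measure.
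\end{enumerate}
\end{constr}

Steps (b) and (c) amount to sampling $s$ independent pairs from $\Lambda/W$.

\subsection{Constructions of the inhomogeneous continuum random graphs}\label{sec:icrt}
Let $\theta=(\theta_i)_{i\ge0}$ be nonnegative, with $\theta_1\ge\theta_2\ge\cdots$ and $\sum_{i\ge0}\theta_i^2=1$. Assume that $\theta_0>0$ or $\sum_i\theta_i=\infty$. This is the full parameter range of the inhomogeneous continuum random tree $\cT^\theta$ of \cite{AP,CP}, which is built as follows.

Take a Poisson process of intensity $\theta_0^2$ on $\{(u,v):0<v<u\}$. Each of its points gives a cutpoint $u$ with joinpoint $v$. Independently, for each $i\ge1$, take a Poisson process of rate $\theta_i$ on $(0,\infty)$. Its first point is \emph{hub $i$}, and its other points are cutpoints whose joinpoint is hub $i$. List the cutpoints as $\zeta_1<\zeta_2<\cdots$. Starting from $[0,\zeta_1]$, rooted at $0$, attach each $(\zeta_j,\zeta_{j+1}]$ to the joinpoint of $\zeta_j$, and take the completion. Hub $i$ gets label $i$. The other branch points have degree three and get label $0$.

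The empirical measures of the cutpoints converge to a non-atomic measure $\mu$ of full support, carried by the leaves. Given the labelled tree, $\zeta_1,\zeta_2,\ldots$ may be regarded as an i.i.d.\ sample from $\mu$. For these facts see \cite{AP} and \cite[Theorem 3.1]{BR1}.

At every branch point, give independent uniform marks in $(0,1)$ to the branches that do not contain $\rho$. In the cyclic order, the branch containing $\rho$ comes first, and the others follow by decreasing marks. If hub $i$ lies on $[\rho,x]$, let $U_i(x)$ be the mark of the branch at $i$ containing $x$.

For a leaf $x$, let $Q_x$ be the sum of $\theta_0^2/2$ times the length measure on $[\rho,x]$ and of the measures $\theta_i\,du$ on $\{i\}\times(0,U_i(x))$, for the hubs $i\in[\rho,x]$. Put $\Gamma(dx,dy)=\mu(dx)Q_x(dy)$, and let $A$ be the total mass of $\Gamma$.

\begin{constr}[Depth-first construction]\label{con:DF}
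Bias $\cT^\theta$ by $A^s$, sample $s$ independent pairs $(x_j,y_j)$ from $\Gamma/A$, and glue each $x_j$ to its target $y_j$. If $y_j=(i,u)$, then $x_j$ is glued to hub $i$ and the new half-edge there gets mark $u$. Otherwise $y_j$ becomes a node with label $0$, at which the new half-edge comes last.
\end{constr}

Here the $k$-th marginal is the image of the subtree spanned by $\rho$, the $x_j$, and $k$ independent $\mu$-samples. For $\theta_0=0$ this is the gluing rule of \cite{BHS}, where $s$ is random. For $\theta_0=1$, the tree $\cT^\theta$ is coded by $2\ve$, where $\ve$ is a standard Brownian excursion, and $A=\int_0^1\ve$. Construction \ref{con:DF} is then the definition of $\cH_{(s)}$ recalled in \cite[Construction 2.1]{MS}, and Construction \ref{con:BF} is \cite[Construction 2.2]{MS}.

The next construction is that of Blanc-Renaudie \cite{BR2}.

\begin{constr}[Inverse cycle-breaking]\label{con:CB}
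Sample $x_1,y_1,\ldots,x_s,y_s$ independently from $\mu$ in $\cT^\theta$. Let $\square_j$ be the length of the union of all cycles created by identifying the first $j$ pairs. Bias by $\prod_{j\le s}\square_j^{-1}$, and identify all $s$ pairs.
\end{constr}

\subsection{The stable graphs}
For $\alpha\in(1,2)$, let $\cG^{\alpha,s}$ be the connected $\alpha$-stable graph with unit mass and surplus $s$, normalized as in \cite{GHS}. It is defined in \cite{CKG} by biasing the stable tree $\cT^\alpha=\cG^{\alpha,0}$ by the $s$-th power of the area under the stable excursion, and gluing $s$ leaves to branch points on their ancestral lines. We use only the description of its marginals, recalled in Proposition \ref{prop:GHS}.

We give all branch points of $\cT^\alpha$ label $0$ and independent uniform cyclic orders. The local time measures of \cite{DL} disintegrate $\mu$, so they agree with our $\ell^a$ for almost every $a$.

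\section{Main results}\label{sec:results}

\begin{thm}\label{thm:main}
For every Gibbs tree and every $s\ge1$, we have $\E[W^s]=s!\,K_s$. Thus Construction \ref{con:BF} is defined if and only if $K_s<\infty$. In that case:
\begin{enumerate}[\upshape(i)]
\item for every $k\ge0$, the $k$-th marginal of $\cG^{\BF}_{(s)}$ has law $\bM_{k,s}/K_s$;
\item almost surely, the breadth-first spanning tree of $\cG^{\BF}_{(s)}$ is $\cT^{\BF}_{(s)}$.
\end{enumerate}
\end{thm}

The next two theorems identify this space for the two families above.

\begin{thm}\label{thm:stable}
For every $\alpha\in(1,2)$ and $s\ge1$, the stable tree $\cT^\alpha$ is a Gibbs tree with $K_s<\infty$, and $\cG^{\alpha,s}\equald\cG^{\BF}_{(s)}$.
\end{thm}

Given their masses and surpluses, the components of the stable graph are independent rescaled copies of the spaces $\cG^{\alpha,s}$ \cite[Theorem 1.2]{CKG}. So Theorem \ref{thm:stable} also constructs the whole stable graph.

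\begin{thm}\label{thm:icrg}
For every $\theta$ as in Section \ref{sec:icrt} and every $s\ge1$, the tree $\cT^\theta$ is a Gibbs tree, and
\[
\E[W^s]=\E[A^s]=s!\,\E\Big[\prod_{j\le s}(2\square_j)^{-1}\Big]<\infty .
\]
Constructions \ref{con:BF}, \ref{con:DF} and \ref{con:CB} give spaces with the same marginals, and hence the same law.
\end{thm}

The case $\theta_0=1$ is \cite[Theorem 3.1]{MS}.

\begin{rem}
The marginals include the cyclic orders, so they determine the genus and the number of faces of the space viewed as a continuum map. Theorem \ref{thm:icrg} therefore remains true after conditioning on any possible value of the genus. The Brownian case with one face is treated in \cite{MS}.
\end{rem}

\begin{cor}\label{cor}
Let $\cG$ be any of the spaces in Theorems \ref{thm:stable} and \ref{thm:icrg}, and let $h$ and $Z$ refer to the corresponding tree $\cT^{\BF}_{(s)}$. Write $\Rad(\cG)=\sup_x d(\rho,x)$. Then
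\[
\Big(\Rad(\cG),\ \big(\mu(B(\rho,r))\big)_{r\ge0}\Big)\equald\Big(\sup h,\ \Big(\int_0^rZ_a\,da\Big)_{r\ge0}\Big).
\]
The distance between two independent $\mu$-samples in $\cG$ has the law of the height of a $\mu$-sample in $\cT^{\BF}_{(s)}$.
\end{cor}

In the Brownian case these laws can be computed. For $k\in\{0,1\}$, put $N=3s+2k-1$. Let $\cP_{k,s}$ be the finite set of sequences $\vn=(n_1,\ldots,n_N)$ of positive integers with $n_1=1$ and the following property: with $n_{N+1}=0$, the increment $n_{i+1}-n_i$ equals $-2$ for $s$ indices, $-1$ for $k$ indices, and $+1$ for the others. Put
\[
c(\vn)=\prod_{i:\ n_{i+1}=n_i-2}(n_i-1).
\]

\begin{thm}\label{thm:explicit}
\noindent{\upshape(i) Two-point function:} Choose $\vn\in\cP_{1,s}$ with probability proportional to $c(\vn)$, and let $\tau$ be the index of its increment $-1$. Independently, let $(\Delta_1,\ldots,\Delta_{3s+1})$ be uniform on the simplex, and let $\chi$ have the chi distribution with $3s+2$ degrees of freedom. The distance between two independent $\mu$-samples in $\cH_{(s)}$ is distributed as $\chi\sum_{i\le\tau}\Delta_i/n_i$.

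\noindent{\upshape(ii) Radius:} For $p,r>0$, with $K_s=\E[(\int_0^1\ve)^s]/s!$ and $t_0=r$,
\begin{multline}\label{eq:rad}
\frac{K_s}{\sqrt{2\pi}}\int_0^\infty e^{-p^2v/2}\,v^{3(s-1)/2}\,\pr\big(\Rad(\cH_{(s)})\le r/\sqrt v\big)\,dv\\
=2^{1-2s}\sum_{\vn\in\cP_{0,s}}c(\vn)\int_{r>t_1>\cdots>t_{3s-1}>0}\ \prod_{i=1}^{3s-1}n_i\Big(\frac{\sinh(pt_i/2)}{\sinh(pt_{i-1}/2)}\Big)^{2n_i}dt_i .
\end{multline}
In particular,
\begin{equation}\label{eq:rad1}
\pr\big(\Rad(\cH_{(1)})>r\big)=\sum_{n\ge1}\Big(6\sqrt{2/\pi}\;n^2r\,e^{-n^2r^2/2}-12\,n\operatorname{erfc}\big(nr/\sqrt2\big)\Big).
\end{equation}
\end{thm}

Our last result is \cite[Conjecture 6.1]{MS}. Let $\xi$ be an offspring variable with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $H_n$ and $C_n$ be the height and contour functions of the corresponding Galton--Watson tree, conditioned to have $n+1$ vertices. For $g=H_n$ or $C_n$, put $L(g;i,k)=\#\{0\le j\le i:g(j)=k\}$, and extend this to real arguments by bilinear interpolation. Let $\eta(t,y)$ be the jointly continuous local time of $2\ve/\sigma$ at time $t$ and level $y$.

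\begin{thm}\label{thm:lt}
As $n\to\infty$ along the values for which the conditioning is defined,
\[
n^{-1/2}\big(L(H_n;nt,y\sqrt n),\ L(C_n;2nt,y\sqrt n)\big)\stackrel{\mathrm d}{\longrightarrow}\big(\eta(t,y),\ 2\eta(t,y)\big)
\]
for the uniform norm in $(t,y)\in[0,1]\times\bR$.
\end{thm}

\section{Notation and conventions}\label{sec:notation}

Equalities in law between spaces refer to isomorphism classes of rooted metric measure spaces. The distances between $\rho,z_1,\ldots,z_k$ can be read from the $k$-th marginal, and all our measures have full support. By Gromov's reconstruction theorem (see \cite{GPW}), spaces whose marginals have the same laws therefore have the same law. For compact spaces this is also equality in law for the pointed Gromov--Hausdorff--Prokhorov topology.

In a rooted tree, we read the cyclic order at a vertex as a linear order, starting from the half-edge that leads to the root. A $(k,s)$-scheme with $V$ nodes of degrees $(d_v)$ and $E$ edges satisfies
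\begin{equation}\label{eq:euler}
E=V+k+s,\qquad \sum_v(d_v-2)=k+2s-1 .
\end{equation}
In particular $E\le 2k+3s-1$. Metric schemes are topologized as a disjoint union of open orthants. Finally, we put $\kappa_\eps(t)=\eps^{-1}(1-|t|/\eps)_+$.

\section{Proofs}\label{sec:proofs}

\subsection{Gluing at nearly equal heights}
Let $\cT$ be a Gibbs tree. Put
\[
\Lambda_\eps(dx,dy)=\kappa_\eps\big(h(x)-h(y)\big)\mu(dx)\mu(dy),\qquad W_\eps=\Lambda_\eps(\cT^2).
\]

\begin{lem}\label{lem:eps}
For each $k\ge0$ and $s\ge1$, there are functions $0\le N_\eps\le(2k+3s)^s$ on metric $(k,s)$-schemes such that $N_\eps\to s!$ almost everywhere as $\eps\to0$, and
\begin{equation}\label{eq:eps}
\E\int F\big(\cT[x,y;z]\big)\prod_{j\le s}\Lambda_\eps(dx_j,dy_j)\prod_{i\le k}\mu(dz_i)=\bM_{k,s}(FN_\eps)
\end{equation}
for every measurable $F\ge0$.
\end{lem}

\begin{proof}
Given a $(k,s)$-scheme, consider the lists $(e_1,\ldots,e_s)$ of distinct edges, each with an orientation, whose removal leaves a spanning tree. Cut each $e_j$, and call the new leaves $x_j$ on the side of the tail and $y_j$ on the side of the head. This is a bijection from schemes with such a list onto $(k+2s,0)$-schemes. Its inverse is the fusion of pendant edges, and it preserves the type.

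Let $l_j'$ and $l_j''$ be the lengths of the pendant edges of $x_j$ and $y_j$, so that $e_j$ has length $l_j=l_j'+l_j''$. Let $b_j$ be the height of the tail of $e_j$ minus that of its head, both measured in the spanning tree. Then
\[
t_j:=h(x_j)-h(y_j)=b_j+l_j'-l_j''.
\]
The $b_j$ depend only on the lengths of the uncut edges. Hence $dl_j'\,dl_j''=\frac12\,dl_j\,dt_j$, with $t_j$ ranging over $(b_j-l_j,b_j+l_j)$. Neither $F$ nor the density $f$ depends on the $t_j$. So \eqref{eq:eps} holds with
\[
N_\eps(G)=2^{-s}\sum_{(e_1,\ldots,e_s)}\ \prod_{j\le s}\int_{b_j-l_j}^{b_j+l_j}\kappa_\eps(t)\,dt\ \le E^s .
\]

Discard the finitely many hyperplanes on which $|b_j|=l_j$ for some list and some $j$. Then $2^sN_\eps(G)$ converges to the number of lists with $|b_j|<l_j$ for all $j$. A spanning tree made of shortest paths from the root satisfies $|b_j|\le l_j$, and hence these strict inequalities. Conversely, if the inequalities hold, then the height in the spanning tree changes along each edge of $G$ by at most the length of that edge. It therefore equals the distance from the root in $G$. The spanning tree then consists of exactly those edges $uv$ whose length is $|d(\rho,u)-d(\rho,v)|$, so it is unique. The remaining $s$ edges can be listed and oriented in $2^ss!$ ways.
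\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}
We first prove the moment identity. We have
\[
W_\eps=\int_\bR\big(\eps^{-1}\nu([a,a+\eps])\big)^2da .
\]
The functions $\eps^{-1}\nu([a,a+\eps])$, viewed as measures, converge weakly to $\nu$. If they are bounded in $L^2$ along a subsequence, then $\nu$ has a density in $L^2$. If $\nu$ has such a density, they converge to it in $L^2$, and their norms are at most its norm. Thus $W_\eps\le W$ and $W_\eps\to W$ in all cases. By Fatou's lemma, $\E[W_\eps^s]\to\E[W^s]$.

Take $F=1$ in \eqref{eq:eps}. Its right side converges to $s!\,\bM_{k,s}(1)$, by dominated convergence if this is finite and by Fatou's lemma otherwise. Hence
\begin{equation}\label{eq:mass}
\E[W^s]=s!\,\bM_{k,s}(1)\qquad\text{for all }k\ge0 .
\end{equation}

From now on assume $K_s<\infty$, and fix a realization with $W<\infty$. For Borel sets $B,B'\subset\cT$, the functions $a\mapsto\ell^a(B)$ and $a\mapsto\ell^a(B')$ belong to $L^2$. Therefore
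\[
\Lambda_\eps(B\times B')=\iint\kappa_\eps(a-a')\,\ell^a(B)\,\ell^{a'}(B')\,da\,da'\longrightarrow\Lambda(B\times B').
\]
Since $\cT$ is separable, convergence on rectangles implies the weak convergence
\begin{equation}\label{eq:weak}
\Lambda_\eps^{\otimes s}\otimes\mu^{\otimes k}\longrightarrow\Lambda^{\otimes s}\otimes\mu^{\otimes k};
\end{equation}
see \cite[Theorem 2.2]{Bi}.

We claim that the limit is carried by tuples of distinct leaves different from $\rho$. Both marginals of $\Lambda$ are absolutely continuous with respect to $\mu$. So it suffices to show that $\Lambda$ does not charge the diagonal. A $(0,1)$-scheme has one loop, and the loop of $\cT[x,y;\emptyset]$ has length $d(x,y)$. Apply \eqref{eq:weak} to an open set, and then use Fatou's lemma and \eqref{eq:eps}:
\[
\E\,\Lambda\{d(x,y)<\delta\}\le\liminf_{\eps\to0}\E\,\Lambda_\eps\{d(x,y)<\delta\}\le3\,\bM_{0,1}\{\text{loop shorter than }\delta\}.
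\]
Since $K_1=\E[W]<\infty$, the right side tends to $0$ with $\delta$. This proves the claim.

Consider a tuple of distinct leaves, and move each point by less than the length of its pendant edge. Each point stays in the same branch at the node to which it is attached. So the spanned scheme, with its labels and cyclic orders, is unchanged, and the edge lengths vary continuously. Thus $(x,y,z)\mapsto\cT[x,y;z]$ is defined near, and continuous at, almost every tuple for the limit in \eqref{eq:weak}.

Let $F\geq0$ be bounded and continuous. By the continuous mapping theorem, the integral on the left of \eqref{eq:eps} converges almost surely. It is bounded by $\|F\|_\infty W^s$. Dominated convergence on both sides of \eqref{eq:eps}, using \eqref{eq:mass} on the right, gives
\[
\E\int F\big(\cT[x,y;z]\big)\prod_{j\le s}\Lambda(dx_j,dy_j)\prod_{i\le k}\mu(dz_i)=s!\,\bM_{k,s}(F).
\]
Dividing by $\E[W^s]=s!K_s$ proves (i).

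For (ii), note that $h(x_j)=h(y_j)$, so $h$ descends to a $1$-Lipschitz function on the quotient. It follows that $h$ is the distance from the root in the quotient too. Since $x_j$ and $y_j$ are leaves, an injective path leaving their common image starts along $[x_j,\rho]$ or $[y_j,\rho]$, where $h$ decreases. Hence a geodesic from $\rho$ can meet a glued point only at its end. The geodesics from $\rho$ are therefore the images of those of the tree, and the points with more than one geodesic are exactly the $s$ glued points. Cutting there gives back $\cT^{\BF}_{(s)}$. \qed

\medskip
Given Theorems \ref{thm:stable} and \ref{thm:icrg}, the first assertion of Corollary \ref{cor} follows because the gluing preserves $h$ and $\mu$. The second follows because $\bM_{2,s}$ is invariant under renumbering of the leaves $0,1,2$.

\subsection{Proof of Theorem \ref{thm:stable}}
Put $a_d=(\alpha-1)\prod_{j=2}^{d-2}(j-\alpha)$ for $d\geq3$. Let $g$ be the density of the Mittag-Leffler distribution of index $1-1/\alpha$.

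\begin{prop}[{\cite[Theorem 1.3 and Proposition 1.7]{GHS}}]\label{prop:GHS}
Let $k,s\ge0$ with $k+2s\ge2$, and consider the $k$-th marginal of $\cG^{\alpha,s}$ without cyclic orders.
\begin{enumerate}[\upshape(a)]
\item Its shape is a given multigraph $\mathsf G$ with probability proportional to $\prod_va_{d_v}/|\mathrm{Aut}(\mathsf G)|$. Here automorphisms act on half-edges and fix the leaves.
\item Put $q=(\alpha(k+s)+s-1)/(\alpha-1)$. Given a shape with $E$ edges, $(\alpha l_e)_e$ is the product of three independent variables: a $\mathrm{Beta}(E,q-E)$ variable, a variable $X$ with density proportional to $x^qg(x)$, and a uniform point of the simplex.
\end{enumerate}
\end{prop}

In \cite{GHS}, $|\mathrm{Aut}(\mathsf G)|$ is written as the number of vertex symmetries times the factors due to loops and multiple edges.

Give the nodes independent uniform cyclic orders. The group $\mathrm{Aut}(\mathsf G)$ acts freely on the $\prod_v(d_v-1)!$ choices. So each scheme has probability proportional to $\prod_va_{d_v}/(d_v-1)!$. By \eqref{eq:euler},
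\[
\gamma:=q-E=\sum_v\frac{d_v-1-\alpha}{\alpha-1}>0,
\]
which depends only on the type. Given $X=x$, the vector $(\alpha l_e/x)_e$ consists of the first $E$ coordinates of a Dirichlet$(1,\ldots,1,\gamma)$ vector. The conditional density of the lengths is therefore
\[
\alpha^E\,\frac{\Gamma(q)}{\Gamma(\gamma)}\,x^{1-q}\,(x-\alpha|G|)^{\gamma-1}\,\ind\{x>\alpha|G|\}.
\]
Integrate over $x$ and use $E=V+k+s$. The $k$-th marginal of $\cG^{\alpha,s}$ has law $c_{k,s}\,f_\alpha(\type(G),|G|)\,dG$, where $c_{k,s}\in(0,\infty)$ is a constant and
\[
f_\alpha(\type(G),L)=\prod_v\frac{\alpha\,a_{d_v}}{(d_v-1)!}\int_{\alpha L}^\infty\frac{(x-\alpha L)^{\gamma-1}}{\Gamma(\gamma)}\,x\,g(x)\,dx .
\]

The function $f_\alpha$ does not depend on $(k,s)$. Taking $s=0$ shows that $\cT^\alpha$ is a Gibbs tree with $f=c_{n,0}f_\alpha$, where $n=1+\sum_v(d_v-2)$ is determined by the type. On $(k,s)$-schemes, $n=k+2s$ is constant. So $\bM_{k,s}$ is a finite multiple of the law of the $k$-th marginal of $\cG^{\alpha,s}$. Theorem \ref{thm:main} completes the proof. \qed

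\subsection{Proof of Theorem \ref{thm:icrg}}
For a finite set $I$ of hubs, put
\[
\Phi_I(L)=e^{-\theta_0^2L^2/2}\prod_{i\in I}e^{-\theta_iL}\prod_{i\ge1,\ i\notin I}(1+\theta_iL)e^{-\theta_iL},\qquad\phi_I=-\Phi_I'.
\]
The following lemma is a version of the marginal formula of \cite{AP} that allows vertices of degree two.

\begin{lem}\label{lem:icrt}
Consider the subtree of $\cT^\theta$ spanned by $\rho$ and $n\geq1$ independent $\mu$-samples, without cyclic orders. Declare a finite set $J$ of hubs of degree two in this subtree to be vertices, and sum over all choices of $J$. Fix a labelled shape with $m$ vertices of label $0$, all of degree three, and with set of hubs $I$, of degrees $d_i\geq2$. The resulting measure on its edge lengths is
\[
\theta_0^{2m}\prod_{i\in I}\theta_i^{d_i-1}\;\phi_I\Big(\sum_el_e\Big)\prod_edl_e .
\]
\end{lem}

\begin{proof}
Take the samples to be $\zeta_1,\ldots,\zeta_n$, so that the total length is $L=\zeta_n$. For a fixed shape, the positions in $[0,L]$ of the cutpoints and of the internal vertices are the partial sums of the $l_e$, taken in a fixed order. This change of variables has Jacobian one.

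The planar process must have $m$ prescribed points and no others in $\{u<L\}$. This contributes $\theta_0^{2m}e^{-\theta_0^2L^2/2}$. For $i\in I$, process $i$ must have $d_i-1$ prescribed points and no others in $[0,L)$, namely the hub and $d_i-2$ cutpoints. This contributes $\theta_i^{d_i-1}e^{-\theta_iL}$. For $i\notin I$, process $i$ must have at most one point there, which has probability $(1+\theta_iL)e^{-\theta_iL}$. Given all this, a cutpoint occurs at $L$ at rate
\[
\theta_0^2L+\sum_{i\in I}\theta_i+\sum_{i\geq1,\ i\notin I}\theta_i\,\frac{\theta_iL}{1+\theta_iL}=\frac{\phi_I(L)}{\Phi_I(L)} .
\]
Multiplying these terms gives the formula.
\end{proof}

Put $w(i,d)=\theta_i^{d-1}/(d-1)!$ for $i\ge1$. Put $w(0,3)=\theta_0^2/2$, and $w(0,d)=0$ for $d>3$. The cyclic orders are uniform, so the case $J=\emptyset$ shows that $\cT^\theta$ is a Gibbs tree with
\begin{equation}\label{eq:f}
f(\type(G),L)=\phi_I(L)\prod_vw(i_v,d_v).
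\end{equation}
Here $i_v$ is the label of $v$, $I$ is the set of positive labels, and $f=0$ if a positive label is repeated.

We check that $K_s<\infty$. Up to labels there are finitely many $(0,s)$-schemes, and each has $E\ge2$ edges. For $d\geq3$ we have $\sum_{i\geq0}w(i,d)\le\sum_{i\geq0}\theta_i^2=1$. Moreover,
\[
\int_{(0,\infty)^E}\phi_I\Big(\sum_el_e\Big)\prod_edl_e=\int_0^\infty\frac{L^{E-2}}{(E-2)!}\,\Phi_I(L)\,dL ,
\]
and $\Phi_I(L)\le e^{-\theta_0^2L^2/2}(1+\theta_1L)e^{-\theta_1L}$ with $\theta_0+\theta_1>0$. Hence $K_s<\infty$. By Theorem \ref{thm:main}, Construction \ref{con:BF} has marginals $\bM_{k,s}/K_s$. It remains to prove the same for the other two constructions.

\medskip
\noindent{\bf The depth-first construction:}
We show that the marginal $G$ in Construction \ref{con:DF} satisfies
\begin{equation}\label{eq:DF}
\E\int F(G)\prod_{j\le s}\Gamma(dx_j,dy_j)\prod_{i\le k}\mu(dz_i)=s!\,\bM_{k,s}(F).
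\end{equation}
Let $R$ be the subtree spanned by $\rho$, the $x_j$ and the $z_i$, with the targets $y_j$ declared to be vertices. Let $e_j$ be the pendant edge of $x_j$ in $R$, oriented towards $x_j$. Then $G$ is obtained by attaching the head of each $e_j$ to $y_j$. The lists $(e_1,\ldots,e_s)$ that can arise in a given $G$ are those for which detaching the heads gives a tree with the following property:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{for each $j$, the vertex $y_j$ is an ancestor of $x_j$, and at $y_j$}\\
\text{the head of $e_j$ comes after the half-edge leading to $x_j$.}
\end{gathered}
\end{equation}

Fix a scheme and such a list. We compute its contribution to \eqref{eq:DF} from Lemma \ref{lem:icrt}, taking for $J$ the hubs that are targets and have degree two in $R$. There are three kinds of nodes.
\begin{itemize}
\item A branch point of $R$ with label $0$ is almost surely not a target. With its cyclic order it contributes $\theta_0^2/2=w(0,3)$.
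\item A target chosen from the length measure contributes $\theta_0^2/2=w(0,3)$. It splits an edge of $R$ in two, and integrating its position gives Lebesgue measure for the two new lengths.
\item Suppose hub $i$ has degree $d$ in $R$ and receives $r\geq0$ new half-edges. It contributes $\theta_i^{d-1}\theta_i^r$ times the volume of the set of its $d+r-1$ marks that lie in the prescribed order. The restrictions $u<U_i(x_j)$ follow from this order, by \eqref{eq:star}. The contribution is thus $\theta_i^{d+r-1}/(d+r-1)!=w(i,d+r)$.
\end{itemize}
The remaining factor is $\phi_I(|G|)$. So each list contributes the density \eqref{eq:f}, and we must show that there are exactly $s!$ lists.

Perform a depth-first search of $G$ from leaf $0$. At each vertex, inspect the half-edges in cyclic order, starting after the one by which the vertex was first reached, and traverse each unused edge. If an edge leads to a vertex $y$ that has already been visited, detach its head and turn back. In that case $y$ had an unused half-edge, so its inspection is still in progress. Thus $y$ is on the current ancestral line, and the detached half-edge comes after the one being inspected at $y$. The detached edges therefore satisfy \eqref{eq:star}.

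Conversely, take a list satisfying \eqref{eq:star}. The contour of the resulting tree reaches $x_j$ after its first visit to $y_j$, and before it passes the place where the head of $e_j$ was attached. By induction on the number of steps, the search follows this contour and detaches exactly the heads of the $e_j$. So the set of oriented edges is unique, and it can be listed in $s!$ ways. This proves \eqref{eq:DF}. Taking $F=1$ gives $\E[A^s]=s!K_s$.

\medskip
\noindent{\bf Inverse cycle-breaking:}
Let $\square(G)$ be the total length of the edges of $G$ that lie on a cycle. Cut a metric $(k,s)$-scheme $G$ at a point of such an edge, and number the two new leaves in one of the two possible ways. This is a bijection from these data onto metric $(k+2,s-1)$-schemes $G'$. It preserves the type and the total length, and maps $dG$ times length measure to $dG'$. Hence
\[
\bM_{k,s}(F)=\int\frac{F(G)}{2\,\square(G)}\,\bM_{k+2,s-1}(dG'),
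\]
where $\bM_{n,0}$ denotes the law of $\cT^\theta[z_1,\ldots,z_n]$. Iterating gives
\[
\bM_{k,s}(F)=\E\Big[F\big(\cT^\theta[x,y;z]\big)\prod_{j\le s}(2\square_j)^{-1}\Big],
\]
with all points sampled independently from $\mu$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}
For $\theta_0=1$, only schemes whose nodes have degree three and label $0$ occur, and $f=2^{-V}Le^{-L^2/2}$. In this subsection $dG$ is restricted to these schemes.

Let $k\in\{0,1\}$. By the proof of Lemma \ref{lem:eps}, almost every metric $(k,s)$-scheme has $s$ points with two geodesics to the root, which we call cut points. List the heights of the nodes, the cut points and the $k$ non-root leaves as $a_1<\cdots<a_N$, and put $a_0=0$. Let $n_i$ be the number of points of $G$ at any height in $(a_{i-1},a_i)$. Then $\vn\in\cP_{k,s}$. We claim that
\begin{equation}\label{eq:sweep}
\text{the image of $dG$ under $G\mapsto(\vn,a)$ is }\quad c(\vn)\prod_{i\le N}n_i\,da_i .
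\end{equation}
Indeed, the breadth-first tree of $G$ is a plane tree, which can be built upwards. At height $a_i$ we choose one of the $n_i$ strands if the event is a node or a leaf, and one of the $\binom{n_i}{2}$ pairs of strands if it is a cut point. An uncut edge has length equal to a difference of two heights. An edge $uv$ cut at height $a$ has length $2a-h(u)-h(v)$. The map from heights to lengths is thus triangular with Jacobian $2^s$, and \eqref{eq:sweep} follows.

\medskip
\noindent{\bf The two-point function:}
Take $k=1$, and put $\lambda_i=n_i(a_i-a_{i-1})$, so that $|G|=\sum_i\lambda_i$. By \eqref{eq:sweep}, under $\bM_{1,s}$ the pair $(\vn,\lambda)$ has density proportional to $c(\vn)|G|e^{-|G|^2/2}$. So $\vn$ and $\lambda$ are independent, and $\lambda\equald\chi\Delta$. The distance between leaves $0$ and $1$ is $a_\tau=\sum_{i\le\tau}\lambda_i/n_i$. Corollary \ref{cor} now gives (i).

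\medskip
\noindent{\bf The radius:}
Multiply the distances in $\cH_{(s)}$ by $\sqrt v$ and the measure by $v$. Let $\mathbf N$ be the mixture of the resulting laws with weight $K_s(2\pi)^{-1/2}v^{3(s-1)/2}dv$. The left side of \eqref{eq:rad} is $\mathbf N[e^{-p^2v/2};\Rad\le r]$.

Write $G_k$ for the $k$-th marginal, which has $3s+2k-1$ edges. Use scaling and the identity
\[
\int_0^\infty\frac{L}{\sqrt{2\pi v^3}}\,e^{-L^2/2v}\,e^{-q^2v/2}\,dv=e^{-qL}.
\]
For $q>0$ and $k\ge0$ this gives
\[
\mathbf N\Big[e^{-q^2v/2}\int F(G_k)\,d\mu^{\otimes k}\Big]=\int F(G)\,2^{-V}e^{-q|G|}\,dG .
\]
Let $q>p$ and $z=(q^2-p^2)/2$. Take $F=\ind\{\Rad\le r\}$, multiply by $z^k/k!$, and sum over $k$. The left side becomes
\[
\mathbf N\big[e^{-p^2v/2-z\mu(h>r)};\ \Rad(G_0)\le r\big].
\]
Since $\mu$ has full support, this decreases to $\mathbf N[e^{-p^2v/2};\Rad\le r]$ as $q\to\infty$.

On the right side, division by $k!$ removes the numbering of the non-root leaves. What remains is a $(0,s)$-scheme with planted plane binary trees grafted on the two sides of its edges. Give such a tree weight $z$ per leaf, $1/2$ per node, and $e^{-ql}dl$ per edge. The total weight $\psi(t)$ of the trees of height at most $t$ is the minimal nonnegative solution of
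\[
\psi(t)=\int_0^te^{-q(t-a)}\big(z+\psi(a)^2/2\big)\,da .
\]
Hence $u_q=q-\psi$ is the solution of $u_q'=(p^2-u_q^2)/2$ with $u_q(0)=q$. As $q\to\infty$, it increases to $u(t)=p\coth(pt/2)$.

Each graft has two possible sides and creates a node of weight $1/2$. Summing over all grafts therefore multiplies the weight of the $(0,s)$-scheme $G$ by $\exp\int_G\psi(r-h)$, where the integral is with respect to length. Letting $q\to\infty$, we obtain
\[
\mathbf N[e^{-p^2v/2};\Rad\le r]=2^{1-2s}\int\ind\{\Rad(G)\le r\}\exp\Big(-\int_Gu(r-h)\Big)dG .
\]
Now \eqref{eq:sweep}, with $t_i=r-a_i$, gives \eqref{eq:rad}.

For $s=1$ the only sequence is $\vn=(1,2)$, and $K_1=\sqrt{\pi/8}$. With $b=pr/2$, the right side of \eqref{eq:rad} equals
\[
\frac{1}{2p^2}\Big(1-3\,\frac{b\coth b-1}{\sinh^2b}\Big)=\frac1{2p^2}\Big(1-\sum_{n\ge1}(6n^2pr-12n)e^{-npr}\Big).
\]
The functions $\operatorname{erfc}(a/\sqrt{2v})$ and $\sqrt{2/(\pi v)}\,e^{-a^2/2v}$ have Laplace transforms $2p^{-2}e^{-ap}$ and $2p^{-1}e^{-ap}$ at $p^2/2$. Termwise inversion gives \eqref{eq:rad1}. \qed

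\subsection{Proof of Theorem \ref{thm:lt}}
Write $L(i,k)=L(H_n;i,k)$. Let $c_v$ be the number of children of a vertex $v$, and let $Z_k$ be the size of generation $k$. Let $S(i)$ be the sum of $c_v-1$ over the first $i$ vertices in breadth-first order. This walk has the law of the {\L}ukasiewicz path. We use the two standard limits \cite{A93,Du,BM}
\begin{equation}\label{eq:known}
n^{-1/2}H_n(\lfloor n\,\cdot\rfloor)\stackrel{\mathrm d}{\longrightarrow}2\ve/\sigma,\qquad n^{-1/2}S(\lfloor n\,\cdot\rfloor)\stackrel{\mathrm d}{\longrightarrow}\sigma\ve .
\end{equation}
Call a family $X_{n,\delta}$ \emph{negligible} if $\lim_{\delta\to0}\limsup_n\pr(|X_{n,\delta}|>\eps)=0$ for all $\eps>0$. The main point is the following estimate.

\begin{lem}\label{lem:mod}
The family $\omega_n(\delta)=n^{-1/2}\max\{|L(i,j)-L(i,k)|:0\le i\le n,\ |j-k|\le\delta\sqrt n\}$ is negligible.
\end{lem}

\begin{proof}
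Put $b=\lceil\delta\sqrt n\rceil$, and group the generations into blocks $B=\{mb,\ldots,(m+1)b\}$, $m\ge0$. It suffices to control the oscillation of $L(i,\cdot)$ within blocks, as $L(i,0)=1$ and $L(i,k)=0$ for $k<0$.

As in \cite{Ke}, we have $Z_k=1+S(Z_0+\cdots+Z_{k-1})$. So $Z^*=\max_kZ_k=O_P(\sqrt n)$ by \eqref{eq:known}. A block contains at most $(b+1)Z^*$ vertices, which are consecutive in breadth-first order. Using \eqref{eq:known} again, we see that $D/\sqrt n$ is negligible, where
\[
D=\max_B\max_{j,k\in B}|Z_j-Z_k| .
\]

By the cycle lemma, the multiset of the $c_v$ has the law of $n+1$ independent copies of $\xi$ conditioned to have sum $n$. By the local limit theorem, this conditioning multiplies the law of one copy by a factor at most $C$, uniformly in $n$. Hence, for all $K\geq0$,
\[
\E\sum_vc_v^2\ind\{c_v>K\}\le C(n+1)\,\E[\xi^2;\xi>K].
\]
Let $Q_B$ be the sum of $c_v^2$ over the vertices in block $B$. Then
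\[
\sum_BQ_B\le2\sum_vc_v^2,\qquad Q_B\le K^2(b+1)Z^*+\sum_vc_v^2\ind\{c_v>K\}.
\]
Since $K$ is arbitrary, $\max_BQ_B/n$ is negligible. It follows that
\begin{equation}\label{eq:Q}
n^{-2}\sum_BQ_B^2\quad\text{is negligible.}
\end{equation}

Let $\mathcal F$ be generated by the multisets of offspring numbers of the successive generations. Given $\mathcal F$, these multisets are arranged in independent uniform orders, because the probability of a tree does not depend on the arrangements. (Trees with a prescribed profile are studied from a similar viewpoint in \cite{LWZ}.)

Fix $\eps\in(0,1)$. Call a block \emph{wide} if $Z_j\ge\eps\sqrt n$ for all its generations $j$. This property is $\mathcal F$-measurable. In a block that is not wide,
\begin{equation}\label{eq:narrow}
0\le L(i,j)\le Z_j\le\eps\sqrt n+D .
\end{equation}

Consider a wide block $B$ with first generation $k$. For $0\le m\le Z_k$ and $j\in B$, let $Y^m_j$ be the number of descendants in generation $j$ of the first $m$ vertices of generation $k$. These descendants are the first $Y_j^m$ vertices of generation $j$. Put $M^m_j=Y^m_j/Z_j$. Then
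\[
M^m_{j+1}-M^m_j=Z_{j+1}^{-1}\sum_{v\text{ in generation }j}c_v\,(\iota_v-M^m_j).
\]
Given $\mathcal F$ and the arrangements of the earlier generations, the $\iota_v$ are the indicators of a uniform sample of size $Y^m_j$ from the $Z_j$ offspring numbers. They have mean $M^m_j$ and are negatively associated \cite{JP}. Since $c_v\geq0$, Hoeffding's lemma bounds the conditional expectation of $\exp(\lambda(M^m_{j+1}-M^m_j))$, for all real $\lambda$, by
\[
\exp\Big(\frac{\lambda^2}{8Z_{j+1}^2}\sum_{v\text{ in generation }j}c_v^2\Big).
\]
The maximal inequality for the associated exponential supermartingale gives
\[
\pr\Big(\max_{j\in B}|M^m_j-M^m_k|>\eps\ \Big|\ \mathcal F\Big)\le2\exp(-2\eps^4n/Q_B)\le\frac{Q_B^2}{\eps^8n^2}.
\]
Let $r=\lceil1/\eps\rceil$, and apply this to the grid $m=\lfloor uZ_k/r\rfloor$, $u=0,\ldots,r$, in every wide block. By \eqref{eq:Q}, all these maxima are at most $\eps$, outside an event whose probability vanishes as $n\to\infty$ and then $\delta\to0$.

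Now fix $i$ and let $m=L(i,k)$. The depth-first order gives, for $j\in B$,
\[
Y_j^{(m-1)_+}\le L(i,j)\le Y_j^m .
\]
Indeed, a vertex visited by time $i$ has its ancestor in generation $k$ among the first $m$, and all descendants of the first $m-1$ precede the $m$-th. Since $Y^m_j$ is nondecreasing in $m$, comparison with the neighbouring grid points yields, outside the above event,
\[
\Big|\frac{L(i,j)}{Z_j}-\frac{L(i,k)}{Z_k}\Big|\le2\eps+\frac2{\eps\sqrt n}.
\]
Consequently,
\[
|L(i,j)-L(i,k)|\le\Big(2\eps+\frac2{\eps\sqrt n}\Big)Z^*+D
\]
for all $i$. As $\eps$ is arbitrary, this and \eqref{eq:narrow} prove the lemma.
\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{thm:lt}:}
For fixed $\delta>0$, consider
\[
L_n^\delta(t,y)=\int_0^t\kappa_\delta\big(n^{-1/2}H_n(\lfloor nu\rfloor)-y\big)\,du .
\]
Up to an error $O(1/(n\delta))$, this is the sum over $k$ of $n^{-1/2}L(\lfloor nt\rfloor,k)$ with weights $n^{-1/2}\kappa_\delta(k/\sqrt n-y)$. The weights vanish unless $|k-y\sqrt n|\le\delta\sqrt n$, and their sum tends to $1$ uniformly in $y$. By Lemma \ref{lem:mod},
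\[
\sup_{t,y}\big|L_n^\delta(t,y)-n^{-1/2}L(nt,y\sqrt n)\big|\quad\text{is negligible.}
\]
By \eqref{eq:known} and the occupation formula, $L_n^\delta$ converges in law, for the uniform norm, to $\int\kappa_\delta(a-y)\eta(t,a)\,da$. As $\delta\to0$ this converges uniformly to $\eta$, which is continuous with compact support. The limit for $H_n$ follows from \cite[Theorem 3.2]{Bi}.

By time $i$ the contour has made $m=(i+C_n(i))/2$ upward steps, and has thus visited the first $m+1$ vertices in depth-first order. Counting the steps into level $k$ from below and from above gives
\[
\big|L(C_n;i,k)-L(m,k)-L(m,k+1)\big|\le1 .
\]
Since $\max_iC_n(i)=O_P(\sqrt n)$ and $\eta$ is uniformly continuous, the joint limit follows. \qed

\section{Discussion}\label{sec:disc}

A mixture of Gibbs trees is a Gibbs tree. Theorem \ref{thm:main} therefore applies to inhomogeneous continuum random trees with a random parameter. After rescaling, it also applies component by component to limits that are mixtures of the spaces in Construction \ref{con:DF}, such as those of \cite{BHS}.

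Two questions are not settled here. For $s\ge2$, formula \eqref{eq:rad} gives the law of the radius of $\cH_{(s)}$ through its Laplace transform, and we have not reduced it to a series like \eqref{eq:rad1}. Also, Theorem \ref{thm:lt} concerns finite variance, as does the conjecture. In the domain of attraction of a stable law the limiting field has jumps in the level variable, so Lemma \ref{lem:mod} would have to be replaced by an estimate in the Skorokhod topology.

\end{document}
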